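\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline K}

\begin{document}

\title{On the phase transition of random MAX 2-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least number of violated clauses in a random 2-SAT formula with $n$ variables and $(1+\eps)n$ clauses is $(\kappa+o(1))\eps^3n$ when $\eps\to0$ and $\eps^3n\to\infty$. The constant $\kappa$ is identified through the optimum of a random cubic formula. We also find the limit law of this number inside the scaling window, together with that of the kernel of the contradictory components. The proofs rest on an inversion formula modeled on Xu's graph theoretic inversion of the Berezin transform.
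\end{abstract}

\maketitle

\section{Introduction}

The satisfiability threshold of random 2-SAT was located by Chv\'atal and Reed \cite{CR}, Goerdt \cite{Goe} and Fernandez de la Vega \cite{Fer}. The width of its scaling window was determined by Bollob\'as et al. \cite{BBCKW}. This paper concerns the behavior of the optimization problem MAX 2-SAT near the same threshold.

On $n$ Boolean variables there are $2n(n-1)$ clauses $u\vee v$ whose literals $u,v$ belong to distinct variables. The random formula $F_{n,p}$ contains each of them independently with probability
\begin{equation}\label{eqp}
p=\frac{1+\eps}{2n}.
\end{equation}
The threshold is $\eps=0$ and the scaling window is $\eps=O(n^{-1/3})$. For a formula $F$, let $K(F)$ be the least number of clauses violated by an assignment.

Coppersmith, Gamarnik, Hajiaghayi and Sorkin \cite{CGHS} proved that $\EE K(F_{n,p})$ is bounded in the window. For small fixed $\eps>0$ and $n\to\infty$, they obtained
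\begin{equation}\label{eqCGHS}
\gamma\,\frac{\eps^3}{\log(1/\eps)}\leq\frac{\EE K(F_{n,p})}{n}\leq\frac{\eps^3}{3}+o(\eps^3)
\end{equation}
with a constant $\gamma>0$. This leaves two problems: the asymptotics of $K$ above the window, and its limit law inside the window. We solve both.

Take $2r$ variables, each with two positive occurrences and one negative occurrence, and pair the $6r$ occurrences into clauses by a uniform perfect matching. We call the result the \emph{random cubic formula} $\Gamma_r$, and we put $\Kb_r=\EE K(\Gamma_r)$.

\begin{theorem}\label{main}
The limit $\kappa=\lim_{r\to\infty}4\Kb_r/r$ exists and satisfies $\frac{153}{1024}\leq\kappa\leq\frac13$. For every $\tau>0$ there are $\eps_0,\gamma,C>0$ such that, whenever $0<\eps\leq\eps_0$ and $\eps^3n\geq C$,
\begin{gather*}
\PP\big(|K(F_{n,p})-\kappa\eps^3n|>\tau\eps^3n\big)\leq e^{-\gamma\eps^3n},\\
|\EE K(F_{n,p})-\kappa\eps^3n|\leq\tau\eps^3n.
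\end{gather*}
\end{theorem}

The value $K(F)$ depends only on the contradictory part $H(F)$ of $F$, and indeed only on its kernel $\ker H(F)$ (see \S\ref{implication} and \S\ref{graph} for the definitions). Let $s_j$ be the sum of $1/|\Aut(D)|$ over the strongly connected directed multigraphs $D$ with $2j$ vertices, all of total degree $3$. Define $b_j$ by
\begin{equation}\label{eqb}
\sum_{j\geq0}b_j\nu^j=\exp\Big(-\frac12\sum_{j\geq1}s_j\nu^j\Big).
\end{equation}
For $\lambda\in\mathbb R$ and any $a>|\lambda|$, put
\begin{equation}\label{eqA}
A_r(\lambda)=\frac1{2i\sqrt\pi}\int_{a-i\infty}^{a+i\infty}\frac{y^{1/2}}{(2y^3)^r}\,e^{(y+\lambda)^2(y-\lambda)/8}\,dy,\qquad
W_r(\lambda)=\sum_{j\geq0}b_jA_{r+j}(\lambda).
\end{equation}

\begin{theorem}\label{window}
Suppose that $\eps n^{1/3}\to\lambda\in\mathbb R$. For every cubic contradictory formula $G$ with $2r$ variables, the series $W_r(\lambda)$ converges absolutely and
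\begin{equation}\label{eqker}
\PP\big(\ker H(F_{n,p})\cong G\big)\longrightarrow\frac{W_r(\lambda)}{|\Aut(G)|}.
\end{equation}
These limits add up to $1$. Consequently $K(F_{n,p})$ converges, in distribution and with all moments, to a random variable $K_\lambda$. The probability $\PP(K_\lambda=j)$ is the sum of the limits \eqref{eqker} over those $G$ with $K(G)=j$. As $\lambda\to\infty$, we have $\EE K_\lambda\sim\kappa\lambda^3$.
\end{theorem}

Bayati, Gamarnik and Tetali \cite{BGT} showed that $K/n$ has a limit for each fixed $\eps$. The simplest replica symmetric solution of Monasson and Zecchina \cite{MZ} gives $\frac4{27}\eps^3$ for this limit to leading order. The interpolation method \cite{FL,PT} turns such solutions into lower bounds, so it suffices to remove the logarithm in \eqref{eqCGHS}, and we use it for our lower bound on $\kappa$. The new content of Theorem \ref{main} is the existence and identification of the constant, and its validity all the way down to the window. We do not obtain $\kappa$ in closed form; note that $\frac{153}{1024}>\frac4{27}$. For MAX CUT, the window was treated in \cite{DMRR}, and the order of magnitude above it was found in \cite{GKK}.

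Dovgal \cite{Dov} proved that the contradictory components have cubic kernels below the window, as a partial answer to the question of whether the transitions of 2-SAT and of random graphs are structurally alike. Theorem \ref{window} proves this throughout the window and gives the law of the kernel.

Our method follows the inversion of the Berezin transform by Xu \cite{Xu}. He grades strongly connected graphs by the weight $|E|-|V|$ and views them as subdivisions of semistable graphs. An alternating sum over acyclic structures then cancels, and only graphs whose strongly connected components are single vertices or cycles survive in the inverse. In \S\ref{inversion} we prove a cancellation of this kind for implication digraphs. Keeping only single vertices and cycles now gives an explicit upper bound for the probability of each contradictory part. We estimate this bound in \S\ref{saddle}, and it turns out to be sharp at the exponential scale. The two theorems are proved in \S\ref{above} and \S\ref{critical}.

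Sums over graphs and formulas run over isomorphism classes. The letters $C$ and $\gamma$ denote positive constants that may change from line to line.

\section{Implication digraphs}\label{implication}

In this section we recall the digraph of a 2-SAT formula and attach a convex cone to it. A \emph{formula} is a finite set of variables together with a multiset of clauses, each an unordered pair of literals. It is \emph{simple} if no clause is repeated and every clause involves two distinct variables. The negation of a literal $u$ is written $\bar u$.

The \emph{implication digraph} has the literals as its vertices, and has two arcs $\bar u\to v$ and $\bar v\to u$ for each clause $u\vee v$. Negation permutes its strongly connected components (SCCs). An SCC $B$ is \emph{contradictory} if $\bar B=B$; the other SCCs come in pairs $\{B,\bar B\}$. The \emph{contradictory part} $H(F)$ is the subformula induced on the variables of the contradictory SCCs, and $F$ is \emph{contradictory} if $H(F)=F$. The empty formula counts as contradictory. Aspvall, Plass and Tarjan \cite{APT} showed that $F$ is satisfiable if and only if $H(F)$ is empty.

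Kim \cite{Kim} studied the larger subformula left by the pure literal rule. Dovgal, de Panafieu and Ravelomanana \cite{DPR} enumerated formulas with prescribed SCCs by generating functions, extending Robinson's method \cite{Rob}. For the SCCs of critical random digraphs, see \cite{DPRRW}.

\begin{definition}
A set $S$ of literals is an \emph{autarky} if $S\cap\bar S=\emptyset$ and no arc leaves $S$. We write $F_S$ for the subformula induced on the variables that do not occur in $S$. A formula is \emph{split} if no arc joins two different SCCs. We denote by $\mathcal S(F)$ the set of autarkies $S$ such that $F_S$ is split.
\end{definition}

Setting the literals of an autarky $S$ to true satisfies every clause outside $F_S$.

Consider the real functions $f$ on the literals that are constant on SCCs and satisfy $f(\bar u)=-f(u)$. They form a vector space with one coordinate for each pair $\{B,\bar B\}$. Let $\Omega(F)$ be the open convex cone in this space defined by $f(u)<f(v)$ for all arcs $u\to v$ between different SCCs.

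\begin{lemma}\label{cone}
{\rm (i)} The cone $\Omega(F)$ is nonempty.

{\rm (ii)} The sets $\{f>0\}$ with $f\in\Omega(F)$ are exactly the members of $\mathcal S(F)$. For $S\in\mathcal S(F)$, every SCC of $F_S$ is an SCC of $F$, and $H(F_S)=H(F)$.

{\rm (iii)} $H(F)$ is split and contradictory, and $K(F)=K(H(F))$.
\end{lemma}
\begin{proof}
Number the SCCs by positive integers $g$ so that $g$ increases along the arcs between them. Then $f(u)=g(u)-g(\bar u)$ lies in $\Omega(F)$, which proves (i).

If $f\in\Omega(F)$, then $\{f>0\}$ is an autarky and no arc joins two different SCCs in $\{f=0\}$. Conversely, let $S$ be an autarky. No arc leaves $S$ and none enters $\bar S$. Hence each SCC lies in $S$, in $\bar S$, or among the literals of $F_S$, and the contradictory ones lie among the latter. If $F_S$ is split, put $f(u)=g(u)=-f(\bar u)$ for $u\in S$ and $f=0$ elsewhere. Then $f\in\Omega(F)$, which proves (ii).

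Since $\Omega(F)$ is open, it contains a function that vanishes only on the contradictory SCCs. The corresponding autarky has $F_S=H(F)$, which proves (iii).
\end{proof}

\section{Formulas encoded by graphs}\label{graph}

We regard a formula as a multigraph whose vertices $V$ are the variables and whose edges $E$ are the clauses. Each half-edge carries the sign of its literal. An isomorphism may permute vertices and half-edges, and may negate variables. In particular, a simple formula $F$ has $2^{|V|}|V|!/|\Aut(F)|$ copies on a given set of $|V|$ variables. As in \cite{Xu}, the \emph{weight} of $F$ is $w(F)=|E|-|V|$.

\begin{definition}
A formula is \emph{semistable} if every variable occurs with both signs and at least three times in all. It is \emph{cubic} if, in addition, every variable occurs exactly three times.

A \emph{piece} of a split formula is a connected component that is not contradictory; its digraph consists of two SCCs $B,\bar B$. A piece is \emph{elementary} if $B$ is a single vertex or a cycle, and \emph{complex} otherwise. A \emph{core} is a simple split formula without elementary pieces.
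\end{definition}

Every variable of a core $J$ occurs with both signs. A connected component in which each variable occurs once with each sign is a cycle of implications, which is an elementary piece. So $J$ has no such component. If $v$ occurs only in $u\vee v$ and $\bar v\vee u'$, we may replace these two clauses by $u\vee u'$ and delete $v$. This preserves $w$, $K$ and the implications among the other literals. Repeating it, we reach a semistable split formula, the \emph{kernel} $\ker J$, which need not be simple. It is contradictory if and only if $J$ is.

Conversely, $J$ is obtained from $G=\ker J$ by inserting $j_e\geq0$ variables in each edge $e$, and $\Aut(J)$ is the stabilizer of $(j_e)$ in $\Aut(G)$. So for a semistable split formula $G$ we have
\begin{equation}\label{eqsub}
\sum_{\ker J\cong G}\frac{z^{|V(J)|}}{|\Aut(J)|}=\frac{z^{|V(G)|}}{|\Aut(G)|}\sum_{(j_e)}z^{\sum_ej_e}.
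\end{equation}
The last sum runs over the vectors that give a simple formula. These include all vectors with every $j_e\geq1$.

A semistable formula of weight $r$ has at most $2r$ vertices and $3r$ edges, with equality exactly when it is cubic. In particular, every core satisfies
\begin{equation}\label{eqK3}
K(J)\leq3w(J).
\end{equation}

\begin{lemma}\label{cubic}
Put $m_r=(6r-1)!!/(4^r(2r)!)$.

{\rm (i)} For a cubic formula $G$ of weight $r$, we have $1/|\Aut(G)|=m_r\PP(\Gamma_r\cong G)$. Moreover $m_r\leq(27r/2e)^r$.

{\rm (ii)} $\EE\, e^{t(K(\Gamma_r)-\Kb_r)}\leq e^{6rt^2}$ for all real $t$.

{\rm (iii)} $|\Kb_{r+1}-\Kb_r|\leq6$.
\end{lemma}
\begin{proof}
After negating some variables, we may assume that each variable of $G$ has two positive occurrences. A group of order $4^r(2r)!$ acts on the $(6r-1)!!$ matchings, by permuting the variables and exchanging positive occurrences. Its orbits are the isomorphism classes and its stabilizers are the automorphism groups. Together with Stirling's formula, this proves (i).

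Exchanging partners between two pairs of the matching changes $K$ by at most $2$. So the martingale that exposes the $3r$ pairs has increments bounded by $2$ (cf. \cite[Theorem 2.19]{Wor}), and (ii) is the Azuma--Hoeffding bound.

For (iii), delete two fixed variables of $\Gamma_{r+1}$ and the clauses containing them, and match the freed occurrences uniformly. By symmetry the result has the law of $\Gamma_r$. We have removed at most six clauses and added at most three.
\end{proof}

The next two lemmas count cores by weight and by number of clauses.

\begin{lemma}\label{count1}
For $r\geq0$, $\eta>0$ and $|t|\leq1$, the sum over cores of weight $r$ satisfies
$$\sum_{w(J)=r}\frac{e^{-\eta|V(J)|}}{|\Aut(J)|}\,e^{t(K(J)-\Kb_r)}\leq\Big(\frac{27r}{2e\eta^3}\Big)^r(1+22\eta)^{3r}e^{6rt^2}.$$
\end{lemma}
\begin{proof}
Put $x=e^{-\eta}$. By \eqref{eqsub}, the left-hand side is at most
\begin{equation}\label{eqss}
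\sum_G\frac{(1-x)^{-|E(G)|}}{|\Aut(G)|}\,e^{t(K(G)-\Kb_r)},
\end{equation}
where $G$ runs over all semistable formulas of weight $r$.

Suppose that a variable $v$ of $G$ occurs at least four times. After negating it if necessary, it has two positive occurrences. Replace them by a new variable $v'$ and add the clause $\bar v'\vee v$. The result is again semistable of weight $r$. After $d=3r-|E(G)|$ such steps we reach a cubic formula $G'$. The added clauses form a forest $T$ with $d$ edges, whose contraction gives back $G$.

An assignment of $G$ lifts to an assignment of $G'$ that satisfies $T$. Any assignment of $G'$ becomes such a lift after at most $d$ variables are changed. Hence $|K(G)-K(G')|\leq3d$.

An automorphism of $(G',T)$ that fixes all half-edges outside $T$ is trivial, because $T$ is a forest and $G'$ is cubic. Hence $|\Aut(G',T)|\leq|\Aut(G)|$. Summing over all cubic $G'$ and all subsets $T$ of their edges, we see that \eqref{eqss} is at most
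$$\sum_{G'}\frac{e^{t(K(G')-\Kb_r)}}{|\Aut(G')|}\Big(\frac1{1-x}+e^3\Big)^{3r}.$$
It remains to use $(1-x)^{-1}\leq1+1/\eta$ and Lemma \ref{cubic}.
\end{proof}

\begin{lemma}\label{count2}
Let $m\geq1$, $x,\omega>0$ and $\rho=\sqrt{2m\omega}$. The sum over cores with $m$ clauses satisfies
$$\sum_{|E(J)|=m}\frac{\omega^{w(J)}x^{|V(J)|}}{|\Aut(J)|}\leq\sqrt2\,\exp\frac{x(e^\rho-1)^2-\rho^2}{2\omega}.$$
\end{lemma}
\begin{proof}
At most $(2m-1)!!/\prod_ud_u!$ simple formulas have each literal $u$ occurring exactly $d_u$ times. In a core all $d_u\geq1$. So the number of cores with $m$ clauses on $k$ given variables is at most $(2m-1)!!\,(e^\rho-1)^{2k}\rho^{-2m}$. Multiply by $\omega^{m-k}x^k/(2^kk!)$, sum over $k$, and use $(2m-1)!!\leq\sqrt2\,(2m/e)^m$.
\end{proof}

\section{The inversion formula}\label{inversion}

Put $\alpha=-\log(1-p)$ and $\omega=p/(1-p)=e^\alpha-1$. Let
$$h(z)=\exp\Big(-\frac z{2\omega}-\sum_{i\geq2}\frac{z^i}{2i}\Big)=e^{z/2-z/(2\omega)}(1-z)^{1/2}.$$
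For $k\geq0$ and for a core $J$, we define
\begin{gather}
\Lambda(k)=2^n\sum_{j=0}^n\frac{n!}{(n-j)!}\,e^{-\alpha((n+j)^2-n-3j)/2}\,\omega^j\,[z^j]\big(z^kh(z)\big),\label{eqLam}\\
L(J)=\frac{\omega^{w(J)}}{|\Aut(J)|}\,\Lambda(|V(J)|).\label{eqL}
\end{gather}

\begin{theorem}\label{inv}
For every simple contradictory formula $H$,
\begin{equation}\label{eqinv}
\PP\big(H(F_{n,p})\cong H\big)=\sum_Y(-1)^{\ell(Y)}L(H\sqcup Y).
\end{equation}
Here $Y$ runs over the disjoint unions of simple complex pieces, including the empty one, and $\ell(Y)$ is the number of pieces. Moreover
\begin{equation}\label{equp}
\PP\big(H(F_{n,p})\cong H\big)\leq L(H).
\end{equation}
\end{theorem}

The identity \eqref{eqinv} is a form of the generating function identities of \cite{DPR}. The inequality \eqref{equp} is what Theorem \ref{main} needs. Both follow from the next lemma, which plays the role of the vanishing alternating sums of \cite[\S4]{Xu}. For $S\in\mathcal S(F)$, let $\ell(S)$ be the number of pieces of $F_S$.

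\begin{lemma}\label{alt}
Let $\mathcal S_0(F)$ be the set of $S\in\mathcal S(F)$ such that all pieces of $F_S$ are elementary. For every simple formula $F$,
$$\sum_{S\in\mathcal S(F)}(-1)^{\ell(S)}=1,\qquad\sum_{S\in\mathcal S_0(F)}(-1)^{\ell(S)}\geq1.$$
\end{lemma}
\begin{proof}
A hyperplane either fails to divide a nonempty relatively open convex set of dimension $d$, or cuts it into two such sets of dimension $d$ and one of dimension $d-1$. So after finitely many cuts, the sum of $(-1)^{\text{codimension}}$ over the resulting cells is still $1$.

Let $Y$ be a set of pairs $\{B,\bar B\}$ of SCCs of $F$ that are neither single vertices nor cycles. Let $\Omega_Y$ be the set of $f\in\Omega(F)$ that vanish on $Y$, and cut it by the remaining coordinate hyperplanes. By Lemma \ref{cone}, its cells correspond to those $S\in\mathcal S(F)$ for which every member of $Y$ is a piece of $F_S$. The cell of $S$ has codimension $\ell(S)-|Y|$ in $\Omega_Y$. Therefore
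$$\chi_Y:=\sum_S(-1)^{\ell(S)-|Y|}=\begin{cases}1&\text{if }\Omega_Y\neq\emptyset,\\0&\text{otherwise,}\end{cases}$$
where the sum is over these $S$. The first assertion is $\chi_\emptyset=1$.

Now sum over $Y$. The terms of a given $S$ cancel unless $F_S$ has no complex piece. So the second sum in the lemma equals $\sum_Y\chi_Y\geq\chi_\emptyset=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Let $F=F_{n,p}$ and let $J$ be a core. We claim that
\begin{equation}\label{eqexp}
L(J)=\EE\sum_S(-1)^{e(S)},
\end{equation}
where $S$ runs over the autarkies such that $F_S$ is the disjoint union of a copy of $J$ and some number $e(S)$ of elementary pieces.

There are $\binom nj2^{n-j}$ sets $S$ of $n-j$ literals with $S\cap\bar S=\emptyset$. Such a set is an autarky if and only if $\binom{n-j}2+2j(n-j)$ specified clauses are absent. Independently of this, $F_S$ is isomorphic to a given simple formula $F'$ on $j$ variables with probability
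$$2^jj!\,e^{-2\alpha j(j-1)}\,\omega^{j+w(F')}/|\Aut(F')|.$$
An isolated variable has weight $-1$ and two automorphisms. A cycle on $i\geq2$ variables has weight $0$ and $2i$ automorphisms. So the signed sum of $z^{|V|}\omega^w/|\Aut|$ over unions of elementary pieces is $h(z)$. Since
$$\binom{n-j}2+2j(n-j)+2j(j-1)=\frac{(n+j)^2-n-3j}2,$$
we obtain \eqref{eqexp}.

By Lemma \ref{cone}, $H(F_S)=H(F)$ for all $S\in\mathcal S(F)$. Multiply the two assertions of Lemma \ref{alt} by the indicator of $H(F)\cong H$ and take expectations. By \eqref{eqexp}, this gives \eqref{eqinv} and \eqref{equp}.
\end{proof}

For example, let $n=2$. Then $\Lambda(0)=1-p^4$. The formula $H$ consisting of all four clauses has eight automorphisms, and $L(H)=p^4$.

\section{Saddle point estimates}\label{saddle}

We write $c=2n\alpha=1+\delta$, so that $\delta=\eps+O(1/n)$, and we assume $\frac12\leq c\leq2$. Put
$$\Theta(\xi,\zeta)=\frac{\zeta^2}2+c\Big(\zeta+\frac\xi2\Big)+e^{-\xi-\zeta}-\frac12e^{-\xi}+\frac c2(\log c-1).$$
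Expanding at $\xi=\zeta=\delta=0$, we get
\begin{equation}\label{eqtaylor}
\Theta=\Big(\zeta+\frac{\xi+\delta}2\Big)^2-\frac{(\xi+\zeta)^3}6+\frac{\xi^3-\delta^3}{12}+O\big((|\xi|+|\zeta|+|\delta|)^4\big).
\end{equation}
At $\zeta=-(\xi+\delta)/2$, the explicit terms add up to $\frac1{16}(\xi+\delta)^2(\xi-\delta)$.

\begin{lemma}\label{integral}
Let $\eta>0$ and $\sigma\leq0$ satisfy $e^{-\eta-\sigma}\leq2$. With $\xi=\eta+i\phi$ and $\zeta=\sigma+i\theta$, we have
\begin{equation}\label{eqint}
\Lambda(k)=\frac{1+O(1/n)}{2\pi}\sqrt{\frac n\alpha}\int_{-\pi}^\pi\int_{\mathbb R}e^{\Theta(\xi,\zeta)/\alpha+R-k\xi}\,(1-e^{-\xi})^{1/2}\,d\theta\,d\phi,
\end{equation}
where $R=\frac54c-2e^{-\xi-\zeta}+\frac34e^{-\xi}+O(\alpha)$. Neither $R$ nor the prefactor depends on $k$. Moreover
\begin{equation}\label{eqcrude}
|\Lambda(k)|\leq Cn\,e^{-k\eta+\Theta(\eta,\sigma)/\alpha}.
\end{equation}
If in addition $\alpha^{1/3}\leq\eta\leq1$ and $\sigma\leq-\eta/4$, then
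\begin{gather}
\operatorname{Re}\Theta(\xi,\zeta)\leq\Theta(\eta,\sigma)-\gamma(\psi^2+\eta\phi^2),\qquad\text{where }\psi=\theta+\phi/2,\label{eqdecay}\\
|\Lambda(k)|\leq Ce^{-k\eta+\Theta(\eta,\sigma)/\alpha}.\label{eqfine}
\end{gather}
All constants are absolute.
\end{lemma}
\begin{proof}
Put $\mu=\omega e^{3\alpha/2}$. In \eqref{eqLam} we insert the Gaussian integral
$$e^{-\alpha(n+j)^2/2}=\frac1{\sqrt{2\pi\alpha}}\int_{\mathbb R}e^{\zeta^2/(2\alpha)+2n\zeta-(n-j)\zeta}\,d\theta.$$
The sum over $j$ becomes a coefficient of a product, and we obtain
$$\Lambda(k)=\frac{2^nn!\,e^{n\alpha/2}\mu^n}{\sqrt{2\pi\alpha}}\int_{\mathbb R}e^{\zeta^2/(2\alpha)+2n\zeta}\,[z^n]\Big(e^{ze^{-\zeta}/\mu}z^kh(z)\Big)\,d\theta.$$
Apply Cauchy's formula on the circle $z=e^{-\xi}$. Then \eqref{eqint} follows from the expansions
\begin{gather*}
\frac1\mu=\frac1\alpha-2+O(\alpha),\qquad\frac1{2\omega}-\frac12=\frac1{2\alpha}-\frac34+O(\alpha),\\
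2^nn!\,e^{n\alpha/2}\mu^n=(1+O(1/n))\sqrt{2\pi n}\,(c/e)^ne^{5c/4}.
\end{gather*}

Put $x=e^{-\eta}$, $g=e^{-\eta-\sigma}$ and $g_1=\min(1,g)$, so that $g_1\geq x$. We have $\operatorname{Re}\Theta(\xi,\zeta)=\Theta(\eta,\sigma)-Q$, where
$$Q=\frac{\theta^2}2+g\big(1-\cos(\phi+\theta)\big)-x\sin^2\frac\phi2\geq g_1Q_0+(g_1-x)\sin^2\frac\phi2.$$
Here $Q_0$ is the value of $Q$ for $g=x=1$. It can be written as
$$Q_0=\Big(\frac{\theta^2}2-1+\cos\theta\Big)+\Big(\cos\frac\phi2-\cos\psi\Big)^2+\sin^2\psi.$$
All three terms are nonnegative. If $|\psi|\leq\pi$, the last two add up to at least $\psi^2/\pi^2$, since $\cos(\phi/2)\geq0$. If $|\psi|>\pi$, then $|\theta|\geq|\psi|/2$ and the first term is at least $\gamma\psi^2$. Thus $Q_0\geq\gamma\psi^2$.

In particular $Q\geq\max(0,\theta^2/2-1)$. Since $R$ is bounded, \eqref{eqcrude} follows. Under the additional assumptions we have $g_1\geq1/e$ and $g_1-x\geq\eta/(4e)$, which gives \eqref{eqdecay}. The integral over $\psi$ then contributes $O(\sqrt\alpha)$. Since $|1-e^{-\xi}|\leq\eta+|\phi|$ and $\eta^3\geq\alpha$, the integral over $\phi$ contributes
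$$\int_{\mathbb R}(\eta+|\phi|)^{1/2}e^{-\gamma\eta\phi^2/\alpha}\,d\phi=O(\sqrt\alpha).$$
This proves \eqref{eqfine}.
\end{proof}

We now sum over the cores of a given weight. Put
$$\eta_r=\Big(\frac{27}2\,\alpha\max(r,1)\Big)^{1/3}.$$

\begin{proposition}\label{small}
There is an absolute constant $C$ with the following property. If $\eta=\eta_r\leq1$, $-\eta/2\leq\delta\leq1$ and $|t|\leq1$, then
$$\sum_{w(J)=r}|L(J)|\,e^{t(K(J)-\Kb_r)}\leq C\exp\Big(-\frac{(5\eta+3\delta)(\eta-3\delta)^2}{432\,\alpha}+C\,\frac{\eta^4+\delta^4}\alpha+6rt^2\Big).$$
\end{proposition}
\begin{proof}
Use \eqref{eqfine} with $\sigma=-(\eta+\delta)/2$, and then Lemma \ref{count1}. By the choice of $\eta$,
$$\omega^r\Big(\frac{27r}{2e\eta^3}\Big)^r(1+22\eta)^{3r}\leq C\exp\Big(-\frac{2\eta^3}{27\alpha}+C\,\frac{\eta^4}\alpha\Big).$$
The result follows from \eqref{eqtaylor} and the identity
\begin{equation*}
\frac{(\eta+\delta)^2(\eta-\delta)}{16}-\frac{2\eta^3}{27}=-\frac{(5\eta+3\delta)(\eta-3\delta)^2}{432}.\qedhere
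\end{equation*}
\end{proof}

\begin{proposition}\label{large}
For every $\varrho>0$ there are $\delta_0,\gamma>0$ such that, if $|\delta|\leq\delta_0$, $n$ is large and $r\geq\varrho n$, then
$$\sum_{w(J)=r}|L(J)|\leq e^{-\gamma r}.$$
\end{proposition}
\begin{proof}
A core of weight $r$ has $m\geq r$ clauses. So it suffices to prove a bound $e^{-\gamma m}$ for the sum over cores with $m\geq\varrho n$ clauses.

The number $\rho=\sqrt{2m\omega}$ is at least $\sqrt{\varrho/2}$. The function $(1-e^{-\rho})/\rho$ is decreasing and less than $1$. Hence, if $\delta_0$ is small, we have $ce^{-\rho}\leq1$ and
$$\beta:=\tfrac12\big(\rho-c(1-e^{-\rho})\big)\geq\gamma\rho.$$
Apply \eqref{eqcrude} with $x=e^{-\eta}=ce^{-2\rho}$ and $\sigma=\beta-\rho$, and then Lemma \ref{count2}. Direct substitution gives
$$\Theta(\eta,\sigma)+\frac{x(e^\rho-1)^2-\rho^2}2=\frac{\beta^2}2-(\rho-c)\beta+ce^{-\rho}(e^{-\beta}-1)\leq-\beta^2,$$
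where we used $e^{-\beta}-1\leq-\beta+\beta^2/2$. Since $0<1/\alpha-1/\omega<1/2$, we get
$$\sum_{|E(J)|=m}|L(J)|\leq Cn\exp\Big(-\frac{\beta^2}\alpha+\frac{\rho^2}4\Big).$$
As $\rho^2=2m\omega$, this is at most $e^{-\gamma m}$ for large $n$.
\end{proof}

\section{MAX 2-SAT above the threshold}\label{above}

In this section we prove Theorem \ref{main}. We write $H=H(F_{n,p})$ and $K=K(F_{n,p})=K(H)$. The square in Proposition \ref{small} vanishes at $\eta=3\delta$, which corresponds to the weight
$$r_*=\frac{2\delta^3}\alpha.$$
When $\eps^3n\geq1$, we have $r_*=4\eps^3n\,(1+O(\eps))$.

\begin{proposition}\label{conc}
For every $0<\tau<1$ there are $\eps_0,\gamma,C>0$ such that, for $0<\eps\leq\eps_0$ and $\eps^3n\geq C$,
\begin{gather}
\PP\big(w(H)=r\big)\leq Ce^{-\gamma(r+r_*)}\qquad\text{if }|r-r_*|>\tau r_*,\label{eqw}\\
\PP\big(|K-\Kb_{\lfloor r_*\rfloor}|>8\tau r_*\big)\leq Ce^{-\gamma r_*}.\label{eqKc}
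\end{gather}
\end{proposition}
\begin{proof}
By \eqref{equp}, we may bound probabilities by sums of $|L(J)|$. Put $u=\eta_r/\delta$, so that $u^3=27\max(r,1)/r_*$. If $|r-r_*|>\tau r_*$ and $r_*$ is large, then $u$ is bounded away from $3$. Hence
$$(5u+3)(u-3)^2\geq\gamma(u^3+1).$$
The error term in Proposition \ref{small} is at most $C\max(\eta_r,\delta)(u^3+1)\delta^3/\alpha$. So there is $\eta'>0$, depending only on $\tau$, such that the error is at most half the main term when $\eta_r,\delta\leq\eta'$. Taking $t=0$ proves \eqref{eqw} for $\eta_r\leq\eta'$.

If $\eta_r>\eta'$, then $r\geq\varrho n$ for some $\varrho=\varrho(\tau)>0$. For small $\eps_0$ we have $r_*\leq r$, and Proposition \ref{large} gives \eqref{eqw} in this case too.

Now let $|r-r_*|\leq\tau r_*$. We drop the main term in Proposition \ref{small}, which is nonpositive, and take $t=\pm\tau/24$. Since $r\leq2r_*$, Markov's inequality gives
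$$\PP\big(w(H)=r,\ |K-\Kb_r|>\tau r_*\big)\leq C\exp\Big(C\delta r_*-\frac{\tau^2r_*}{48}\Big).$$
For small $\eps_0$ this is at most $Ce^{-\gamma r_*}$. There are at most $2r_*+1$ such values of $r$, and each has $|\Kb_r-\Kb_{\lfloor r_*\rfloor}|\leq7\tau r_*$ by Lemma \ref{cubic} (iii). Together with \eqref{eqw}, this proves \eqref{eqKc}.
\end{proof}

We use the following case of \cite[Theorem 1]{BGT}: for every fixed $\eps>-1$, the ratio $K/n$ converges in probability to a constant $e(\eps)$. It is stated there for $\lfloor(1+\eps)n\rfloor$ independent uniform clauses. That model, its Poisson version and $F_{n,p}$ can be coupled so that they differ in $o(n)$ clauses on average, and so they have the same limit.

The next lemma is an instance of the interpolation bound of Franz and Leone \cite{FL}. The use of half-integer costs is suggested by \cite{MZ}.

\begin{lemma}\label{lower}
As $\eps\downarrow0$, we have $e(\eps)\geq\frac{153}{1024}\eps^3-O(\eps^4)$.
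\end{lemma}
\begin{proof}
Let $a_1=\frac34$ and $a_2=\frac9{16}$. For $0\leq s\leq1$, take a Poisson number of 2-clauses of cost $1$, with mean $s(1+\eps)n$ and with independent uniform literals. For each literal, add independent Poisson numbers of unit clauses of cost $\frac12$ and of cost $1$, with means $(1-s)(a_1-a_2)\eps$ and $(1-s)a_2\eps$. Let $M(s)$ be the expected minimum, over assignments, of the total cost of the violated clauses.

For $i=1,2$, let $\pi_i$ be the fraction of literals that cannot be made true without raising the minimum by at least $i/2$. Averaged over its literals, a new 2-clause raises the minimum by $\frac12(\pi_1^2+\pi_2^2)$. A new unit clause raises it by $\frac12\pi_1$ or $\frac12(\pi_1+\pi_2)$, according to its cost. Hence
$$M'(s)=\frac n2\sum_{i=1}^2\EE\big((1+\eps)\pi_i^2-2a_i\eps\pi_i\big)\geq-\frac{n\eps^2(a_1^2+a_2^2)}{2(1+\eps)}.$$
Let $Z$ be the total cost of the unit clauses on one literal at $s=0$, and let $Z'$ be an independent copy. Then
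$$\frac{M(0)}n=\EE\min(Z,Z')\geq\frac12\big(1-e^{-a_1\eps}\big)^2+\frac12\big(1-e^{-a_1\eps}(1+(a_1-a_2)\eps)\big)^2.$$
Since $M(1)/n\to e(\eps)$, expanding in $\eps$ gives
$$e(\eps)\geq\frac{\eps^3}2\big(a_1^2+a_2^2-a_1^3+a_1^2a_2-2a_1a_2^2\big)-O(\eps^4),$$
and the bracket equals $\frac{153}{512}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\tau$, and fix $0<\eps\leq\eps_0$ as in Proposition \ref{conc}. As $n\to\infty$, we have $r_*/n\to4\eps^3/(1+\eps)$. By \eqref{eqKc} and Lemma \ref{cubic} (iii), every limit point of the sequence $\Kb_r/r$ lies within $8\tau$ of
$$\frac{(1+\eps)\,e(\eps)}{4\eps^3}.$$
Since $\tau$ is arbitrary, $\Kb_r/r$ converges. Its limit $\kappa/4$ satisfies $e(\eps)/\eps^3\to\kappa$ as $\eps\downarrow0$. The bounds on $\kappa$ now follow from Lemma \ref{lower} and the upper bound in \eqref{eqCGHS}.

For large $r_*$ we have $|\Kb_{\lfloor r_*\rfloor}-\kappa r_*/4|\leq\tau r_*$. So, after renaming the constants, \eqref{eqKc} gives the probability estimate. By \eqref{eqK3} and \eqref{eqw}, the exceptional event in \eqref{eqKc} contributes $O(1)$ to $\EE K$. This gives the estimate for the mean.
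\end{proof}

\section{The scaling window}\label{critical}

In this section $\eps n^{1/3}\to\lambda$, and hence $\delta n^{1/3}\to\lambda$. We first find the contribution of a single kernel.

\begin{lemma}\label{one}
Let $G$ be a semistable split formula of weight $r$. As $n\to\infty$,
$$\sum_{\ker J\cong G}L(J)\longrightarrow\begin{cases}A_r(\lambda)/|\Aut(G)|&\text{if $G$ is cubic,}\\0&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
Fix $a>2|\lambda|+1$. We apply Lemma \ref{integral} with $\eta=an^{-1/3}$ and $\sigma=-(\eta+\delta)/2$, and substitute $\xi=yn^{-1/3}$ and $\psi=v\sqrt\alpha$. Then $\zeta=-(\xi+\delta)/2+i\psi$. For fixed $y$ and $v$, formula \eqref{eqtaylor} gives
$$\frac{\Theta(\xi,\zeta)}\alpha\longrightarrow-v^2+\frac{(y+\lambda)^2(y-\lambda)}8,\qquad R\longrightarrow0.$$

We sum \eqref{eqint} over $J$ under the integral sign. By \eqref{eqsub},
$$\omega^r\sum_{\ker J\cong G}\frac{e^{-\xi|V(J)|}}{|\Aut(J)|}=\frac{1+o(1)}{|\Aut(G)|}\,\frac{n^{|E(G)|/3-r}}{2^r\,y^{|E(G)|}}.$$
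Indeed, the vectors with some $j_e=0$ contribute terms of lower order. The left-hand side is also bounded uniformly on the contour, because $|E(G)|\leq3r$. It tends to $(2y^3)^{-r}/|\Aut(G)|$ if $G$ is cubic, and to $0$ otherwise.

By \eqref{eqdecay}, dominated convergence applies. The change of variables and the factor $(1-e^{-\xi})^{1/2}\sim n^{-1/6}y^{1/2}$ together cancel $\sqrt{n/\alpha}$. The integral over $v$ equals $\sqrt\pi$, and what remains is \eqref{eqA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{window}]
There are $r_1,\gamma,C>0$, depending only on $\lambda$, such that for all large $n$ and all $r\geq r_1$,
\begin{equation}\label{eqtail}
\sum_{w(J)=r}|L(J)|\leq Ce^{-\gamma r}.
\end{equation}
To see this, choose $r_1$ so that $|\delta|\leq\eta_r/6$ for $r\geq r_1$. Then $(5\eta_r+3\delta)(\eta_r-3\delta)^2\geq\eta_r^3$. Proposition \ref{small} gives \eqref{eqtail} as long as $\eta_r$ is below a small absolute constant, and Proposition \ref{large} covers the remaining $r$.

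Let $G$ be a semistable contradictory formula of weight $r$. Summing \eqref{eqinv} over all $H$ with kernel $G$, we get
$$\PP\big(\ker H(F_{n,p})\cong G\big)=\sum_Y(-1)^{\ell(Y)}\sum_{\ker J\cong G\sqcup Y}L(J),$$
where $Y$ now runs over the semistable split formulas without contradictory components. There are finitely many $Y$ of each weight. So by \eqref{eqtail} we may pass to the limit term by term, and the limit series, grouped by weight, converges absolutely.

By Lemma \ref{one}, only the terms with $G$ and $Y$ cubic survive. We have $|\Aut(G\sqcup Y)|=|\Aut(G)|\,|\Aut(Y)|$. A cubic piece together with a choice of one of its two SCCs is the same thing as a strongly connected directed multigraph with all total degrees $3$. Hence the sum of $1/|\Aut|$ over the cubic pieces of weight $j$ is $s_j/2$. By the exponential formula and \eqref{eqb},
$$\sum_{Y\text{ cubic},\ w(Y)=j}\frac{(-1)^{\ell(Y)}}{|\Aut(Y)|}=b_j.$$
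This proves \eqref{eqker}, and shows that the probability of each non-cubic kernel tends to $0$.

By \eqref{equp} and \eqref{eqtail}, the weight of $H(F_{n,p})$ has an exponential tail, uniformly in $n$. There are finitely many kernels of each weight, so the limits \eqref{eqker} add up to $1$. Since $K(F)=K(\ker H(F))\leq3w(H(F))$, we obtain the convergence of $K$ and of its moments. Finally, Theorem \ref{main} with $\eps=\lambda n^{-1/3}$ gives $\EE K_\lambda\sim\kappa\lambda^3$.
\end{proof}

\begin{remark}
The numbers $s_j$ were studied in \cite{JKLP,DPRRW}. The first values are $\frac12,\frac{17}8,\frac{275}{12}$, so that
$$\sum_{j\geq0}b_j\nu^j=1-\frac14\nu-\frac{33}{32}\nu^2-\frac{1433}{128}\nu^3+O(\nu^4).$$
At the threshold itself, Hankel's formula gives
$$A_r(0)=\frac{2\sqrt{2\pi}}{3\cdot16^r\,\Gamma(r+\frac12)}.$$
As a check on the constants, the series for the empty kernel sums numerically to $W_0(0)\approx0.9062$, in agreement with the numerical prediction in \cite{DPR}. The only contradictory kernel of weight $1$ that is cubic is $(u\vee u)\wedge(\bar u\vee v)\wedge(\bar v\vee\bar v)$. It has eight automorphisms and $K=1$, so its limiting probability is $W_1(\lambda)/8$.
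\end{remark}

\begin{remark}
The statements about $K$ also hold for a uniform formula with exactly $\lfloor(1+\eps)n\rfloor$ clauses. Indeed, $K$ increases when clauses are added, and the number of clauses of $F_{n,p}$ deviates from its mean by more than $t\leq n$ with probability at most $2e^{-\gamma t^2/n}$. It suffices to compare with two nearby values of $p$, taking $t$ to be a small multiple of $\eps n$ above the window and $t=n^{3/5}$ inside it.
\end{remark}

\end{document}
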